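\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle\!\langle}
\newcommand{\rb}{\rangle\!\rangle}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\mt}{\mathsf{mt}}

\title[A parafree algebra of infinite cohomological dimension]{An elementary parafree augmented algebra of infinite cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that over every nonzero commutative ring there is a finitely generated parafree augmented algebra of infinite cohomological dimension. The example is a subalgebra of a free algebra, and it has four generators and four relations. The result was first stated by Ivanov and Lopatkin. We show that the algebra they proposed is parafree but has cohomological dimension one, so that a different example is necessary. We also prove their criterion for residual nilpotence without the Composition-Diamond lemma.
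\end{abstract}

\maketitle

\section*{Introduction}

A parafree group, in the sense of Baumslag \cite{Ba67}, is a residually nilpotent group that receives a homomorphism from a free group inducing isomorphisms on all lower central quotients. The Parafree Conjecture, in its strong form, makes two predictions about a finitely generated parafree group $G$ (see \cite{Co87}):
\begin{itemize}
\item[] (C1) $H_2(G)=0$;
\item[] (C2) $G$ has cohomological dimension at most $2$.
\end{itemize}
By a theorem of Bousfield \cite{Bou77}, finite generation cannot be dropped from (C1).

Both statements make sense for Lie algebras and for augmented associative algebras. Ivanov, Mikhailov and Zaikovski \cite{IMZ20} found infinitely generated counterexamples among Lie algebras. Ivanov and Lopatkin \cite{IL21} set up the associative theory and stated that there is a finitely generated parafree augmented algebra of infinite cohomological dimension. Recently Ionin and Mikhailov \cite{IM26} disproved (C1) for finitely generated Lie rings and augmented algebras. Their associative example, which is not finitely presented, is the algebra of a submonoid of a free monoid. For infinite cohomological dimension they refer to \cite{IL21}.

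The purpose of this paper is to give an elementary proof of the existence statement of Ivanov and Lopatkin.

\medskip
\noindent{\bf Theorem.} {\it Let $\Bbbk$ be a nonzero commutative ring. The algebra
$$A=\Bbbk\langle a,b,c,d\mid ab=ba,\ \ a^3=b^2,\ \ da=cb,\ \ db=ca^2\rangle,$$
augmented by $a,b\mapsto 1$ and $c,d\mapsto 0$, is parafree of rank two, and $H^n(A,I(A))\ne 0$ for all $n\geq 2$. In particular, $A$ has infinite cohomological dimension.}
\medskip

The idea is as follows. We realise $A$ as the subalgebra $\Bbbk\oplus t^2F\oplus yF$ of the free algebra $F=\Bbbk\langle t,y\rangle$. This makes residual nilpotence automatic and reduces parafreeness to a computation modulo $I(A)^2$. As a right $A$-module, $F$ is a direct summand of the augmentation ideal $I(A)$. It also fits into a non-split exact sequence $0\to F\to A^2\to F\to 0$, so it has infinite projective dimension.

The whole proof is contained in Sections \ref{sec_parafree} and \ref{sec_main}, and it uses nothing beyond the long exact sequence for $\Ext$. It needs none of the tools of \cite{IL21}: the theory of complete algebras, the two Composition-Diamond lemmas, the analogue of Stallings' theorem, or an explicit contracting homotopy. Two of its ingredients have precedents. Parafree algebras were found inside free algebras in \cite{IM26}, and our $A$ is again the algebra of a submonoid of a free monoid. The exact sequence is modelled on the classical periodic resolution of $\Bbbk[t]$ over the cusp $\Bbbk[t^2,t^3]$, an instance of Eisenbud's matrix factorisations \cite{Ei80}.

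Our algebra is not the one proposed in \cite{IL21}, and this change cannot be avoided. That algebra is $B=\Bbbk\langle x_1,x_2,y_1,y_2\mid r_1,r_2,r_3,r_4\rangle$, where
\begin{equation}\label{eq_B}\tag{$*$}
\begin{aligned}
r_1&=x_1x_2+y_1^2-y_1, &\qquad r_2&=x_2x_1+y_2^2-y_2,\\
r_3&=x_1y_2-y_1x_1, & r_4&=x_2y_1-y_2x_2.
\end{aligned}
\end{equation}
According to \cite[Theorem 6.6]{IL21}, $B$ is parafree and has infinite cohomological dimension. \emph{The second assertion is false}. In Section \ref{sec_IL} we give a short proof of the first assertion, prove that $B$ has cohomological dimension one, and locate the error. The algebra $A$ has the properties that were claimed for $B$: four generators, four relations, rank two, and non-vanishing cohomology with coefficients in the augmentation ideal, over any nonzero commutative ring. The table compares the three finitely generated examples.

\begin{center}
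\begin{tabular}{|c|c|c|c|}
\hline
algebra & rank & finitely presented & homological property\\
\hline
$B$ of \cite{IL21} & $2$ & yes & cohomological dimension $1$\\
\hline
that of \cite{IM26} & $4$ & no & $H_2\ne 0$\\
\hline
$A$ & $2$ & yes & cohomological dimension $\infty$\\
\hline
\end{tabular}
\end{center}

The other principal result of \cite{IL21}, the theorem displayed in its introduction, is a criterion for residual nilpotence in terms of two Gr\"obner-Shirshov bases. It is deduced there from a Composition-Diamond lemma for power series, which extends the one of Gerritzen and Holtkamp \cite{GH98}. We derive the criterion, in its full generality, directly from the definitions (Theorem \ref{th_criterion}). It is not needed for either $A$ or $B$.

\section{Residually nilpotent augmented algebras}

\subsection{Preliminaries}
We fix a nonzero commutative ring $\Bbbk$. An \emph{augmented algebra} is an associative unital $\Bbbk$-algebra $A$ with a homomorphism $A\to\Bbbk$, whose kernel is denoted by $I(A)$. It is \emph{residually nilpotent} if $\bigcap_n I(A)^n=0$.

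For a finite set $X$ we write $W=W(X)$ for the free monoid, $\Bbbk\langle X\rangle$ for the free algebra, and $\Bbbk\lb X\rb\supseteq\Bbbk\langle X\rangle$ for the algebra of non-commutative power series. All subalgebras of $\Bbbk\lb X\rb$ are augmented by the constant term. An augmented algebra $A$ is \emph{parafree of rank $|X|$} if it is residually nilpotent and some morphism of augmented algebras $\Bbbk\langle X\rangle\to A$ induces isomorphisms
$$\Bbbk\langle X\rangle/I(\Bbbk\langle X\rangle)^n\cong A/I(A)^n\qquad\text{for all } n.$$

As in \cite[\S 6]{IL21}, modules are right modules; for left modules one passes to the opposite algebra. We put $H^n(A,M)=\Ext^n_A(\Bbbk,M)$. The \emph{cohomological dimension} of $A$ is the least $n$ with $H^{n+1}(A,-)=0$, or $\infty$ if there is no such $n$.

\subsection{The criterion of Ivanov and Lopatkin}
A total order on $W$ is \emph{admissible} if $1$ is its least element and it is preserved by left and right multiplication. It is an \emph{$\mathbb N$-order} if each word has only finitely many words below it.

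Let $\leq$ and $\preccurlyeq$ be admissible orders. We write $\MT(p)$ for the $\leq$-greatest word of a nonzero polynomial $p$, and $\mt(f)$ for the $\preccurlyeq$-least word of a nonzero series $f$. A set $R\subseteq\Bbbk\langle X\rangle$ is a \emph{Gr\"obner-Shirshov basis} if $\MT(r)$ has coefficient $1$ in each $r\in R$, and $\MT(p)\in W\MT(R)W$ for each nonzero $p$ in the ideal $(R)$. A set $S\subseteq\Bbbk\lb X\rb$ is a \emph{Gr\"obner-Shirshov basis} if $\mt(s)$ has coefficient $1$ in each $s\in S$, and $\mt(f)\in W\mt(S)W$ for each nonzero $f$ in the closed ideal
$$\overline{(S)}=\bigcap_n\Big(\Bbbk\lb X\rb\, S\,\Bbbk\lb X\rb+I(\Bbbk\lb X\rb)^n\Big).$$
The only tool we need is the usual division with remainder.

\begin{lemma}\label{lemma_division}
Let $R\subseteq\Bbbk\langle X\rangle$, and suppose that $\MT(r)$ has coefficient $1$ in each $r\in R$. Then the words outside $W\MT(R)W$ span $\Bbbk\langle X\rangle/(R)$.
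\end{lemma}
\begin{proof}
Modulo $(R)$, a word in $W\MT(R)W$ is a linear combination of smaller words, so it suffices to know that $\leq$ is a well-order. Higman's lemma \cite{Hi52} says that in any infinite sequence of words over a finite alphabet some term is a subsequence of a later term. Deleting letters does not increase a word in an admissible order. Hence no infinite sequence is strictly decreasing.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{IL21}}]\label{th_criterion}
Let $X$ be finite. Let $R\subseteq I(\Bbbk\langle X\rangle)$ be a Gr\"obner-Shirshov basis in $\Bbbk\langle X\rangle$ for an admissible order $\leq$, and let $S\subseteq I(\Bbbk\lb X\rb)$ be one in $\Bbbk\lb X\rb$ for an admissible $\mathbb N$-order $\preccurlyeq$. If $\overline{(R)}=\overline{(S)}$ in $\Bbbk\lb X\rb$ and $\MT(R)=\mt(S)$, then $\Bbbk\langle X\rangle/(R)$ is residually nilpotent.
\end{theorem}
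\begin{proof}
Take an element lying in all powers of the augmentation ideal of $\Bbbk\langle X\rangle/(R)$. By Lemma \ref{lemma_division} it is represented by a polynomial $p$ none of whose words lies in $W\MT(R)W=W\mt(S)W$. We have $p\in(R)+I(\Bbbk\langle X\rangle)^n$ for all $n$, so $p\in\overline{(R)}=\overline{(S)}$. If $p$ were nonzero, its word $\mt(p)$ would lie in $W\mt(S)W$. Therefore $p=0$.
\end{proof}

\section{Parafree augmented algebras}\label{sec_parafree}

We recognise parafree algebras by comparing lowest terms. The same argument is used for Lie rings in \cite{IM26}.

\begin{lemma}\label{lemma_parafree}
Let $A$ be a subalgebra of $\Bbbk\lb x_1,\dots,x_N\rb$. Suppose that $I(A)/I(A)^2$ is spanned by the classes of elements $a_1,\dots,a_N\in I(A)$ of the form
$$a_i=x_i+(\text{terms of degree at least }2).$$
Then $A$ is parafree of rank $N$.
\end{lemma}
\begin{proof}
Elements of $I(A)^n$ have no terms of degree less than $n$, so $A$ is residually nilpotent. Define $\varphi:\Bbbk\langle x_1,\dots,x_N\rangle\to A$ by $x_i\mapsto a_i$. For every $m$ the products $a_{i_1}\cdots a_{i_m}$ span $I(A)^m/I(A)^{m+1}$, so $\varphi$ is surjective modulo $I(A)^n$. A nonzero polynomial $p$ and its image $\varphi(p)$ have the same lowest nonzero homogeneous component. Hence $\varphi(p)\in I(A)^n$ implies that $p$ has no terms of degree less than $n$. So $\varphi$ is also injective modulo the $n$th powers of the augmentation ideals.
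\end{proof}

\section{The main example}\label{sec_main}

Let $F=\Bbbk\langle x,y\rangle$ and $t=1+x$. The words in $t$ and $y$ form a basis of $F$, and the augmentation sends $t$ to $1$ and $y$ to $0$. Put
$$A=\Bbbk\oplus t^2F\oplus yF.$$
This is a subalgebra, because $t^2F\oplus yF$ is a right ideal of $F$. It has a basis consisting of the words
\begin{equation}\label{eq_basis}
t^{i_0}(yt^{i_1})\cdots(yt^{i_m}),\qquad m\geq 0,\quad i_0,\dots,i_m\geq 0,\quad i_0\ne 1.
\end{equation}
The remaining words are $t$ and those beginning with $ty$. Thus, as $\Bbbk$-modules,
\begin{equation}\label{eq_dec}
F=A\oplus t(\Bbbk\oplus yF).
\end{equation}

\begin{lemma}\label{lemma_presentation}
The algebra $A$ is generated by $a=t^2$, $b=t^3$, $c=y$, $d=yt$, with defining relations
$$ab=ba,\qquad a^3=b^2,\qquad da=cb,\qquad db=ca^2.$$
\end{lemma}
\begin{proof}
The relations hold in $F$. By the last two, any word in $a,b,c,d$ can be rewritten so that no $d$ is immediately followed by $a$ or $b$; the process stops because each step removes a $d$. By the first two, each maximal subword in $a,b$ can then be moved into the set $U=\{a^i,a^ib\mid i\geq 0\}$. The result has the form $uv_1\cdots v_m$ with $u\in U$ and $v_j\in cU\cup\{d\}$. Now $U$ maps bijectively onto $\{t^i\mid i\ne 1\}$, and $cU\cup\{d\}$ maps bijectively onto $\{yt^i\mid i\geq 0\}$. So a spanning set of the algebra with this presentation maps bijectively onto the basis \eqref{eq_basis}.
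\end{proof}

\begin{lemma}\label{lemma_A_parafree}
The algebra $A$ is parafree of rank two.
\end{lemma}
\begin{proof}
The elements $a-1,\ b-1,\ c,\ d$ lie in $I(A)$ and generate $A$, so they span $I(A)/I(A)^2$. Modulo $I(A)^2$, the relations $a^3=b^2$ and $da=cb$ read $3(a-1)\equiv 2(b-1)$ and $d\equiv c$. The first congruence gives $a-1\equiv 2(b-a)$ and $b-1\equiv 3(b-a)$. Hence $I(A)/I(A)^2$ is spanned by
$$b-a=x+2x^2+x^3\qquad\text{and}\qquad c=y,$$
and Lemma \ref{lemma_parafree} applies.
\end{proof}

\begin{lemma}\label{lemma_sequence}
The sequence of right $A$-modules
$$0\longrightarrow F\overset{\alpha}{\longrightarrow}A^2\overset{\beta}{\longrightarrow}F\longrightarrow 0,\qquad \alpha(f)=(-t^3f,\,t^2f),\quad \beta(p,q)=p+tq,$$
is exact and does not split.
\end{lemma}
\begin{proof}
Clearly $\alpha$ is injective and $\beta\alpha=0$. By \eqref{eq_dec}, $\beta$ is surjective. Suppose that $\beta(p,q)=0$, and write $q=q_0+t^2f$ with $q_0\in\Bbbk\oplus yF$ and $f\in F$. Then $(p+t^3f)+tq_0=0$, and both summands vanish by \eqref{eq_dec}. Thus $(p,q)=\alpha(f)$, which proves exactness.

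An $A$-linear map $\rho:A^2\to F$ with $\rho\alpha=\mathsf{id}$ would give
$$1=\rho(-t^3,t^2)=-\rho(1,0)\,t^3+\rho(0,1)\,t^2.$$
This is impossible, since the right-hand side is a combination of words ending in $t$.
\end{proof}

\begin{theorem}\label{th_main}
The algebra $A$ is finitely presented and parafree of rank two, and $H^n(A,I(A))\ne 0$ for all $n\geq 2$. In particular, $A$ has infinite cohomological dimension.
\end{theorem}
\begin{proof}
In view of Lemmas \ref{lemma_presentation} and \ref{lemma_A_parafree}, only the cohomology remains. Since
$$yF\subseteq I(A)\subseteq I(F)=xF\oplus yF,$$
the right $A$-module $F\cong yF$ is a direct summand of $I(A)$. Hence for $n\geq 2$ the group
$$H^n(A,I(A))\cong\Ext_A^{n-1}(I(A),I(A))$$
has $\Ext_A^{n-1}(F,F)$ as a direct summand. By Lemma \ref{lemma_sequence}, $\Ext^1_A(F,F)\ne 0$ and $\Ext_A^{m+1}(F,F)\cong\Ext_A^m(F,F)$ for all $m\geq 1$. So this summand is nonzero.
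\end{proof}

\section{The example of Ivanov and Lopatkin}\label{sec_IL}

This section plays no part in the proof of Theorem \ref{th_main}; it explains why the example had to be changed. Let $T=\Bbbk\langle x_1,x_2,y_1,y_2\rangle$, let $\mathfrak r$ be the ideal generated by the elements \eqref{eq_B}, and let $B=T/\mathfrak r$.

\begin{proposition}[{\cite[Lemma 6.1]{IL21}}]\label{prop_B_parafree}
The algebra $B$ is parafree of rank two.
\end{proposition}
\begin{proof}
Let $\gamma(z)=z+z^2+2z^3+\dots\in\mathbb Z[[z]]$ be the Catalan series, which satisfies $\gamma=z+\gamma^2$. The assignment
$$x_i\mapsto x_i,\qquad y_1\mapsto\gamma(x_1x_2),\qquad y_2\mapsto\gamma(x_2x_1)$$
kills $r_1$ and $r_2$. It kills $r_3$ and $r_4$ because $x_i(x_jx_i)^n=(x_ix_j)^nx_i$. So it defines a morphism $\psi:B\to\Bbbk\lb x_1,x_2\rb$. The relations $r_1,r_2$ show that $x_1,x_2$ span $I(B)/I(B)^2$. By Lemma \ref{lemma_parafree} it suffices to prove that $\psi$ is injective.

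Apply Lemma \ref{lemma_division} to the deg-lex order with $x_1>x_2>y_1>y_2$. It shows that $B$ is spanned by the words $w$ containing none of $x_1x_2,\ x_2x_1,\ x_1y_2,\ x_2y_1$. For such a word $\psi(w)=\bar w+(\text{longer words})$, where $\bar w$ is obtained from $w$ by the substitution $y_1\mapsto x_1x_2$, $y_2\mapsto x_2x_1$. If $w$ begins with $x_i$, then $\bar w$ equals $x_i$ or begins with $x_i^2$. If $w$ begins with $y_i$, then $\bar w$ begins with $x_ix_j$, where $j\ne i$. So $\bar w$ determines the first letter of $w$ and, by induction, all of $w$. The series $\psi(w)$ thus have distinct lowest words, each with coefficient $1$, and are linearly independent.
\end{proof}

\begin{proposition}\label{prop_B_cd}
The right $B$-module $I(B)$ is projective, and $B$ has cohomological dimension one.
\end{proposition}
\begin{proof}
The right $T$-module $I(T)$ is free on $x_1,y_1,x_2,y_2$, and $\mathfrak r=\sum_i r_iT+I(T)\mathfrak r$. Hence $I(B)=I(T)/\mathfrak r$ is the quotient of $I(T)/I(T)\mathfrak r\cong B^4$ by the submodule generated by the classes of the $r_i$. The elements
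$$r_3=x_1\cdot y_2+y_1\cdot(-x_1),\qquad -r_1=x_1\cdot(-x_2)+y_1\cdot(1-y_1)$$
involve only the basis vectors $x_1,y_1$, and their coordinates are the columns of the matrix
$$E=\begin{pmatrix} y_2&-x_2\\ -x_1&1-y_1\end{pmatrix}.$$
Likewise $r_4$ and $-r_2$ involve only the basis vectors $x_2,y_2$, and give the matrix $E'$ obtained from $E$ by exchanging the indices $1$ and $2$. Therefore
$$I(B)\cong B^2/EB^2\ \oplus\ B^2/E'B^2.$$
Over $T$ we have
$$E^2-E=\begin{pmatrix} r_2&r_4\\ -r_3&r_1\end{pmatrix}.$$
So $E$ is idempotent over $B$, and by symmetry so is $E'$. It follows that $I(B)$ is projective, and $0\to I(B)\to B\to\Bbbk\to 0$ is a projective resolution. Finally, $H^1(B,\Bbbk)\cong\mathsf{Hom}_\Bbbk(I(B)/I(B)^2,\Bbbk)\cong\Bbbk^2\ne 0$.
\end{proof}

The formula for $E^2-E$ says that $B$ is the algebra with a universal idempotent $2\times 2$ matrix. Over a field, such algebras and their global dimension were studied by Bergman \cite{Be74}.

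\begin{remark}
The error in \cite{IL21} is in the proof of Lemma 6.5. The differentials $d_i$ of the resolution used there are matrices acting on columns from the left. A cochain with values in $I(B)$ is then a row $v$, and its coboundary is $vd_i$. That proof uses $d_i^\top v^\top$ instead, which multiplies the entries in the opposite order. The cocycle $(x_1,x_2,y_1,y_2)$, claimed to be non-trivial in $H^{3+2n}(B,I(B))$, is in fact a coboundary:
$$(y_1,y_2,x_1,x_2)
\begin{pmatrix}
x_1&0&y_1&0\\
0&x_2&0&y_2\\
1-y_2&0&x_2&0\\
0&1-y_1&0&x_1
\end{pmatrix}=(x_1,x_2,y_1,y_2).$$
Here the matrix is the differential $d_{3+2n}$ of \cite{IL21}, and the four equalities are the relations $r_3,r_4,r_1,r_2$.
\end{remark}

\end{document}
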